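# A short proof of the 1/2 guarantee for online contract design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavi, Shachnai and Talgam-Cohen gave a randomized $1/2$-competitive algorithm for online multi-agent contracts with additive rewards. We prove their theorem, for the same algorithm and all instances, in under a page. The proof caps all shares at $1/2$ and applies the AM–GM inequality once. We also show that their accompanying claim that $1/2$ is optimal needs correction. It holds for mixtures of two deterministic algorithms, but a mixture of three achieves $11/20$.

## 1. The problem and the results

Agents $1,\dots,n$ arrive one at a time, and $n$ is unknown. On arrival, agent $i$ reveals a value $v_i>0$ and a cost $c_i\ge0$. To induce the agent to work, the principal must pay it the *share* $\alpha_i=c_i/v_i$ of the total reward. (Agents of value zero never help and can be ignored.) Writing $v(S)$ and $\alpha(S)$ for sums over a team $S$, the principal's utility is
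$$g(S)=\bigl(1-\alpha(S)\bigr)\,v(S).$$

An online algorithm maintains teams with $S_0=\emptyset$ and $S_k\subseteq S_{k-1}\cup\{k\}$. It may dismiss agents but never recall them. Let $\mathrm{OPT}=\max_{S\subseteq[n]}g(S)$. The algorithm is *$\gamma$-competitive* if $\mathbb E[g(S_n)]\ge\gamma\,\mathrm{OPT}$ on every fixed input.

### Previous work

The offline model is due to Babaioff, Feldman, Nisan and Winter [1] and to Dütting, Ezra, Feldman and Kesselheim [3]. A different, Bayesian online model is studied in [4].

The model above was introduced by Lavi, Shachnai and Talgam-Cohen [7]. They toss a fair coin between a greedy algorithm BP and an algorithm MAX that holds the best single agent. Both are defined in Section 2. Han, Kawase and Makino [5] had used such a coin toss for online knapsack with removal. The main theorem of [7] is the following.

**Theorem 1** ([7, Theorem 4.1 and Corollary 4.2]). *Let $B$ be the final team of BP and let $M$ be the final utility of MAX. On every instance,*
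$$\mathrm{OPT}\le g(B)+M.$$
*Hence running BP or MAX, each with probability $1/2$, is $1/2$-competitive.*

To our knowledge, the only previous proof is the one in [7]. It partitions the agents into quality groups and assigns a "balance point" to each group and team. It then tracks how these points move and compares teams by means of auxiliary agents. This takes seven lemmas (3.4, 3.6–3.9, 4.3 and A.1), followed by a case analysis on the last agent of an optimal team.

### What is new

Our main contribution is the proof of Theorem 1 in Section 3. It uses no outside result except AM–GM for two numbers. It needs no quality groups, no balance points and no analysis of the structure of an optimal team. Three observations replace them:

- BP's acceptance rule is a single inequality that is visibly monotone in the team.
- Shares above $1/2$ can be lowered to $1/2$ without changing $B$ or $M$ and without decreasing $\mathrm{OPT}$.
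- AM–GM bounds the optimum through a linear function that is maximized by a prefix of the greedy order.

Theorem 5.2 of [7] further asserts that no randomized algorithm has ratio above $1/2$. That assertion is false. Section 4, which is not needed for Theorem 1, proves the following in its place.

**Theorem 2.**

(a) *No deterministic algorithm has a positive competitive ratio, and no random mixture of two deterministic algorithms has ratio above $1/2$.*

(b) *A mixture of three deterministic polynomial-time algorithms is $11/20$-competitive.*

The first assertion of (a) is [7, Theorem 5.1], and the second is a quick consequence of it. Part (b) is new.

## 2. The algorithms

**MAX** starts with the empty team. It replaces its team by $\{k\}$ whenever this strictly increases its utility. Thus $M=\max\{0,g(\{1\}),\dots,g(\{n\})\}$.

Call $r_i=\alpha_i/v_i$ the *rate* of agent $i$. This is the reciprocal of its "quality" in [7]. Rank the agents by increasing rate, breaking ties by increasing share and then by arrival time.

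**BP** starts with the empty team. At each arrival, it scans its current members and the newcomer in rank order. When it reaches agent $i$, let $T$ consist of $i$ and the agents already kept in this scan. It keeps $i$ if and only if
$$\alpha(T)+r_i\,v(T)<1. \tag{$*$}$$

This is the algorithm BP of [7]. There, $i$ is kept when $\alpha(T)$ lies below the balance point. That point is the peak of the parabola
$$y\longmapsto(1-y)\Bigl(v(T)+\frac{y-\alpha(T)}{r_i}\Bigr),$$
which gives the utility at total share $y$ as the amount of agents of rate $r_i$ varies. Lying below the peak means that the derivative at $y=\alpha(T)$, namely $(1-\alpha(T))/r_i-v(T)$, is positive. This is exactly $(*)$. Agents of rate zero are always kept in both descriptions.

## 3. Proof of Theorem 1

**Step 1: We may assume that all shares are at most $1/2$.**

The arrival of an agent with $\alpha_i\ge1/2$ leaves BP's team unchanged. The newcomer fails $(*)$, whose left side is at least $2\alpha_i$, and the current members repeat tests they have already passed.

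Delete all agents with $\alpha_i\ge1$, noting that any team containing one has utility at most $0$. Give each remaining agent with $\alpha_i>1/2$ the new share $1/2$ and the new value $2(1-\alpha_i)v_i$. This lowers both its share and its value, and preserves $g(\{i\})$. Since
$$g(S)=\sum_{i\in S}g(\{i\})-\sum_{i,j\in S,\ i\ne j}\alpha_i v_j, \tag{1}$$
no remaining team loses utility. So $\mathrm{OPT}$ does not decrease, while $g(B)$ and $M$ are unchanged. It therefore suffices to treat the new instance, which we may assume is nonempty.

**Step 2: The first missing agent.**

Let $t$ be the first agent in rank order that is not in $B$, and let $P\subseteq B$ be the set of all agents ranked before $t$. If there is no such $t$, let $P=B$ be the set of all agents and put $r_t=\infty$. Write
$$A=1-\alpha(P),\qquad V=v(P).$$

The final scan first builds $P$ and then extends it to $B$. Each agent it keeps increases the utility, because $(*)$ gives
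$$g(T)-g(T\setminus\{i\})=v_i\bigl(1-\alpha(T)-r_i\,v(T\setminus\{i\})\bigr)>0. \tag{2}$$
Hence $g(B)\ge g(P)=AV$.

If $P$ is nonempty, its last member has the largest rate in $P$ and passed $(*)$ with $T=P$. So in all cases
$$A>0\qquad\text{and}\qquad r_iV<A\quad\text{for all } i\in P. \tag{3}$$

Agent $t$, if it exists, failed $(*)$ in some scan, with a set $T\subseteq P\cup\{t\}$. The left side of $(*)$ grows with $T$, so $1\le\alpha(P)+r_tV+2\alpha_t$. That is,
$$A-r_tV\le2\alpha_t. \tag{4}$$
In particular $r_t>0$, since $r_t=0$ would give $A\le0$.

**Step 3: AM–GM.**

Reading $A/0$ as $\infty$, put
$$\rho=\min\{r_t,\ A/V\}\in(0,\infty),\qquad \delta=\tfrac12(A-\rho V)\ge0.$$
Agents in $P$ have rate at most $\rho$, by (3) and the ranking. All other agents have rate at least $\rho$. Therefore $S=P$ maximizes
$$\rho\,v(S)-\alpha(S)=\sum_{i\in S}v_i(\rho-r_i).$$

An optimal team $S$ has $\alpha(S)\le1$, so AM–GM gives
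$$\sqrt{\rho\,\mathrm{OPT}}\le\frac{1-\alpha(S)+\rho\,v(S)}2\le\frac{A+\rho V}2=A-\delta.$$
Squaring and using $A-2\delta=\rho V$, we obtain
$$\mathrm{OPT}\le\frac{(A-\delta)^2}{\rho}=AV+\frac{\delta^2}{\rho}\le g(B)+\frac{\delta^2}{\rho}. \tag{5}$$

If $\delta=0$, we are done. Otherwise $t$ exists and $\rho=r_t$, so (4) gives $\delta\le\alpha_t\le1/2$. Then
$$\frac{\delta^2}{\rho}\le\frac{\alpha_t(1-\alpha_t)}{r_t}=g(\{t\})\le M.\qquad\blacksquare$$

**Remarks.** Using the first excluded item to set a price is the classical knapsack argument of Dantzig [2]. Replacing a product by a weighted sum is standard in multiplicative programming; see Konno and Kuno [6].

Step 1 also repairs the treatment of large shares in [7]. Take two agents with $(v_1,\alpha_1)=(5,\,0.9)$ and $(v_2,\alpha_2)=(1,\,0.25)$. Agent 1 ranks first, and the optimal team is $\{2\}$. Lemma 4.3 of [7] then says that BP keeps agent 1, but BP rejects it.

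## 4. How tight is 1/2?

### Proof of Theorem 2(a)

We use essentially the instance of [7]. Let $1/\varepsilon$ be a large even integer. Agent 1 has share $1-\varepsilon^2$ and value $\varepsilon^{-2}$, so $g(\{1\})=1$. It is followed by $1/(2\varepsilon^2)$ agents of share $\varepsilon^2$ and value $\varepsilon$. As a team, these later agents have utility $1/(4\varepsilon)$.

Given a deterministic algorithm, stop the input at the first $k\ge1$ with $S_k\ne\{1\}$. Then $S_k$ is a subset of $\{1,k\}$ other than $\{1\}$, so $g(S_k)\le\varepsilon$, while $\mathrm{OPT}\ge1$. If there is no such $k$, the algorithm ends with utility $1$, while $\mathrm{OPT}\ge1/(4\varepsilon)$. Either way it earns at most $4\varepsilon\,\mathrm{OPT}$.

For a mixture of two deterministic algorithms, use the input that defeats the more likely one. The other is chosen with probability at most $1/2$, so the mixture earns at most $(1/2+4\varepsilon)\,\mathrm{OPT}$. Let $\varepsilon\to0$. $\blacksquare$

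### A sharper form of Theorem 1

The proof in Section 3 also gives
$$\mathrm{OPT}\cdot\bigl(\mathrm{OPT}-g(B)\bigr)\le M^2. \tag{6}$$

Indeed, $x(x-g(B))$ is increasing for $x\ge g(B)\ge0$, so the reduction in Step 1 applies to (6) as well. If $\delta=0$, the left side of (6) vanishes by (5). Otherwise $\rho=r_t$ and $\delta\le\alpha_t\le1/2$. Since $0<A-\delta\le1-\delta$, inequality (5) gives
$$\mathrm{OPT}\le\frac{(1-\delta)^2}{r_t},\qquad 0\le\mathrm{OPT}-g(B)\le\frac{\delta^2}{r_t}.$$
Multiplying these bounds proves (6), because $\delta(1-\delta)/r_t\le\alpha_t(1-\alpha_t)/r_t\le M$.

By (6), the fair coin toss can be close to ratio $1/2$ only when $M/\mathrm{OPT}$ is close to $0$ or $1$. We now add a third algorithm that does well in both of these cases.

### Proof of Theorem 2(b)

Let $B_k$ be BP's team and $M_k$ be MAX's utility at time $k$, and put $G_k=\max_{0\le j\le k}g(B_j)$. Call time $k$ *solo* if $G_k\le2M_k$. Time $0$ is solo.

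The algorithm **SWITCH** simulates BP and MAX. At a solo time, it holds MAX's team. At any other time $k$, it holds $B_k\setminus[s]$, where $s$ is the latest solo time before $k$. All three algorithms run in polynomial time.

*SWITCH never recalls an agent.* There are three cases for the step from $k-1$ to $k$.

- If both times are solo, or neither is, the property is inherited from MAX or from BP.
- If only $k-1$ is solo, the new team is $B_k\setminus[k-1]\subseteq\{k\}$.
- If only $k$ is solo, then $2M_k\ge G_k\ge G_{k-1}>2M_{k-1}$. So MAX has just changed its team to $\{k\}$.

*The utility of SWITCH.* If $B_k$ is nonempty, its last-ranked member passed $(*)$ with $T=B_k$. Hence $(*)$ holds whenever $i\in T\subseteq B_k$. By (2), $g$ is increasing on subsets of $B_k$, and so is nonnegative on them.

Let $C$ be the final team of SWITCH. Then $g(C)\ge0$ always, and $g(C)=M$ if time $n$ is solo. If $n$ is not solo, let $s$ be the last solo time. Since $B\cap[s]\subseteq B_s$, we have
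$$g(B\cap[s])\le g(B_s)\le G_s\le2M_s\le2M.$$
Identity (1) gives $g(B)\le g(B\cap[s])+g(C)$. Therefore, in this case,
$$g(C)\ge g(B)-2M. \tag{7}$$

*The mixture.* Run BP, MAX and SWITCH with probabilities $9/20$, $9/20$ and $2/20$, and let $E$ be the expected utility. All three utilities are nonnegative, so we may assume $\mathrm{OPT}>0$. Scale the values, keeping the shares fixed, so that $\mathrm{OPT}=1$. Then $0\le M\le1$, and (6) says that $g(B)\ge1-M^2$. Thus
$$20E\ge9+9M(1-M)+2g(C).$$

- If $M\ge1/2$, then $G_n\le1\le2M$, so $n$ is solo and $g(C)=M$. Hence $20E\ge11+(1-M)(9M-2)\ge11$.
- If $1/3\le M<1/2$, then $9M(1-M)\ge2$ and $g(C)\ge0$. Hence $20E\ge11$.
- If $M<1/3$, then $G_n\ge1-M^2>2M$, so $n$ is not solo. By (7), $g(C)\ge1-M^2-2M$. Hence $20E\ge11+M(5-11M)\ge11$.

In every case $E\ge11/20$. $\blacksquare$

The argument for [7, Theorem 5.2] fails where it splits into cases according to whether agent 1 is retained. It applies its bound on the expected number of small agents inside each case. A randomized algorithm can instead hold agent 1 alone on some outcomes and many small agents on the others.

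We do not claim that $11/20$ is optimal. The best randomized competitive ratio remains open.
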